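\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\Trim}{\texttt{Trim}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Near-Linear Comparison-Based Query Complexity\\ for Fair Division of Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dividing $m$ indivisible goods among $n$ agents with additive valuations when an algorithm can only ask an agent which of two bundles she prefers.
Bu, Li, Liu, Song and Tao showed that $O(n^4\log m)$ such queries suffice to find an allocation that is \emph{proportional up to one good} (PROP1) and gives every agent half of her \emph{maximin share} ($\frac12$-MMS).
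Yamagata and Sumita lowered the bound to $O(n^3\log m)$.
Our main result is a deterministic algorithm with the same guarantee that uses $n\cdot\mathrm{polylog}(m)$ queries.
Two lower bounds for deterministic algorithms complement it.
First, $\Omega(n\log m)$ queries are necessary whenever $m\ge 2n$, so the algorithm is optimal up to a polylogarithmic factor.
Second, every fixed MMS ratio above $\frac12$ requires $\Omega(n^2)$ queries, so $\frac12$ is exactly the best ratio attainable with subquadratically many queries.
\end{abstract}

\section{Introduction}

In \emph{fair division} of indivisible goods, $m$ goods must be partitioned among $n$ agents so that each agent finds the outcome fair by her own valuation.
Most algorithms for this task read the valuations in full.
This paper is about how little they need to ask.

\paragraph{Comparison-based queries.}
Bu, Li, Liu, Song and Tao~\cite{BLLST24} proposed a model in which valuations stay hidden.
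A query names an agent and two bundles, and the agent says which one she likes more.
She never reports a number, and each answer carries one bit.

\paragraph{Fairness criteria.}
An agent's proportional share is a $1/n$ fraction of her value for all the goods.
It cannot always be met, and two relaxations are standard.
\emph{Proportionality up to one good} (PROP1)~\cite{CFS17} lets her reach the share with the help of one extra good.
The \emph{maximin share} (MMS)~\cite{Bud11} is what she can secure by cutting the goods into $n$ bundles and taking the worst.
Exact MMS allocations may not exist~\cite{KPW18}, so one asks for an $\alpha$ fraction of this share.
Neither PROP1 nor $\frac12$-MMS implies the other.

\paragraph{Complexity in the number of agents.}
The main theorem of~\cite{BLLST24} achieves both guarantees with $O(n^4\log m)$ queries.
The best bound to date is $O(n^3\log m)$, due to Yamagata and Sumita~\cite{YS26}.
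These bounds are optimal for constant $n$.
For growing $n$, the best lower bound is Feige's $\Omega(n\log(m/n))$~\cite{Fei25}, which leaves the exponent of $n$ anywhere between $1$ and $3$.
Reaching exponent $1$ calls for a different kind of algorithm: a typical agent cannot afford to cut the goods into $n$ parts, or to examine the other agents' bundles one at a time.

\subsection{Our Results and Technical Overviews}

We show that the exponent is $1$.
Our main result (Theorem~\ref{thm:main}) finds a PROP1 and $\frac12$-MMS allocation with $O(n\log^{C}m)$ queries, for an absolute constant $C$.
Theorem~\ref{thm:lower} shows that $\Omega(n\log m)$ queries are needed.
Theorem~\ref{thm:quadratic} shows that the ratio cannot be raised either: $\alpha$-MMS needs $\Omega(n^2)$ queries for every fixed $\alpha>\frac12$, even without PROP1 and even with value queries.
Table~\ref{tab} lists these results together with simpler algorithms for each guarantee alone.

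\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Guarantee & Earlier bound & This paper\\
\midrule
PROP1 and $\frac12$-MMS & $O(n^4\log m)$~\cite{BLLST24}, $O(n^3\log m)$~\cite{YS26} & $O(n\log^C m)$ (Theorem~\ref{thm:main})\\
PROP1 & $O(n^3\log m)$~\cite{YS26} & $O(n\log^6 m)$ (Theorem~\ref{thm:prop1})\\
$\frac12$-MMS & $O(n^3\log m)$~\cite{YS26} & $O(n\log n\log m)$ (Theorem~\ref{thm:mms})\\
\midrule
PROP1 and $\frac12$-MMS & $\Omega(n\log(m/n))$~\cite{Fei25} & $\Omega(n\log m)$ (Theorem~\ref{thm:lower})\\
$\alpha$-MMS, $\alpha>0$ & $\Omega(\log(m/n))$~\cite{BLLST24} & $\Omega(n\log n)$ (Theorem~\ref{thm:lower})\\
$\alpha$-MMS, $\frac12<\alpha<1$ & $\Omega(\log(m/n))$~\cite{BLLST24} & $\Omega(n^2)$ (Theorem~\ref{thm:quadratic})\\
\bottomrule
\end{tabular}
\caption{Deterministic comparison-based query complexity for additive valuations.}\label{tab}
\end{table}

We do not determine the exact power of the logarithm.
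Our proof gives $C=85$, which we have not tried to optimize.
When $n$ is at most polylogarithmic in $m$, the bound of~\cite{YS26} is already within a polylogarithmic factor of optimal, and the main algorithm simply calls theirs.

The main result rests on three techniques.

The first is an \emph{implicit partition} (Sect.~\ref{sec:prop1}).
The divide-and-conquer protocol of Even and Paz~\cite{EP84} consults only $O(\log n)$ cut points of each agent.
When $n$ is a power of two, such points can be found by repeated halving.
Otherwise they must be measured, and the measurement can be off by several goods, while PROP1 forgives only one.
We show that the error endangers only polylogarithmically many of the agent's $n$ intervals, which can be located and repaired.

The second is \emph{trimming} (Sect.~\ref{sec:mms}).
An unserved agent finds a bundle of at least average value, takes most of it, and displaces its owner.
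The number of goods in that bundle shrinks geometrically, which bounds the number of displacements.

The third is \emph{local repair} (Sect.~\ref{sec:main}).
An interval that is PROP1 can miss $\frac12$-MMS only if its owner knows a very valuable good.
Starting over after each such discovery would cost about $n^2$ queries.
However, each discovery also creates slack, because that agent now needs only half a share.
With slack $s$, we divide the goods into roughly $s$ regions with a few spare seats each, and absorb a new discovery at an amortized cost of roughly $n/s$.
We start over only after $s$ has grown noticeably.

\subsection{Related Work}

\paragraph{Query complexity for indivisible items.}
Oh, Procaccia and Suksompong~\cite{OPS21} obtained logarithmic value-query bounds for envy-freeness up to one good (EF1) with up to three agents.
For any number of agents, EF1 was recently achieved with $O(n^8\log m)$ comparisons~\cite{LLTZ26b} and with $O(n^5\log^2m)$ value queries~\cite{DI26}.
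For identical valuations, $O(n\log n\log(m/n))$ comparisons give EF1 and $\frac12$-MMS together~\cite{YS26}.
Chores are treated in~\cite{LLTZ26a}.
With known valuations, $\frac79$-MMS is always attainable~\cite{HZ25}.
For fixed $\varepsilon$ and large $n$, $(1-\varepsilon)$-MMS is attainable with $O(n^2\log m+n^8)$ comparisons~\cite{LLTWZ26}.
Theorem~\ref{thm:quadratic} shows that such ratios cannot be reached with subquadratically many queries.

\paragraph{Communication complexity.}
When agents may send arbitrary messages, Feige~\cite{Fei25} obtains a slightly stronger guarantee than ours with $O(n\log n\log m)$ bits.
His protocols let agents compute with their numerical values, which comparisons do not allow.
The idea of running Even--Paz on cut points chosen separately by each agent is his, and we use it in Lemma~\ref{lem:ep}.

\paragraph{Query complexity for divisible items.}
Proportional cake cutting has deterministic query complexity $\Theta(n\log n)$~\cite{EP84,EP11}.
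The proof of Theorem~\ref{thm:lower} is a discrete relative of the argument of Edmonds and Pruhs~\cite{EP11}.
Serving a late agent with a small slice from many others, as we do in Sect.~\ref{sec:phase2}, goes back to Fink~\cite{Fin64}.

\paragraph{Other sources.}
Our benchmark is the truncated proportional share of Babaioff, Ezra and Feige~\cite{BEF22}.
Retiring an agent with a single valuable good is used in~\cite{BLLST24,YS26}; we extend it to small sets.
Trimming resembles the replacement of a bundle by a smaller envied subset in~\cite{CKMS21}.
Lemma~\ref{lem:explicit} adapts Nicol's search for chain partitions~\cite{Nic94}.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ agents and a set $M$ of $m$ goods.
Agent $i$ has a nonnegative additive valuation $u_i$.
We drop the subscript when only one agent is under discussion.
An \emph{allocation} $(A_1,\dots,A_n)$ is a partition of $M$.
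We assume $m\ge n$, since otherwise every allocation meets all the guarantees below.
Throughout,
\[
\ell=2\lceil\log_2m\rceil+1000 .
\]

\begin{definition}
The query $\mathbf{Comp}_i(X,Y)$ returns whichever of $X,Y\subseteq M$ has the larger value under $u_i$, with ties broken arbitrarily. We call the returned bundle \emph{preferred}.
\end{definition}

All algorithms are deterministic, and we count only queries.
Answers are stored, so no query is asked twice.
Every deduction below uses weak inequalities, so ties cause no difficulty.

\begin{definition}
An allocation is \emph{PROP1} if every agent $i$ has a good $g\in M$ with $u_i(A_i\cup\{g\})\ge u_i(M)/n$.
Let $\MMS_i$ be the maximum, over partitions of $M$ into $n$ bundles, of the least value of a bundle under $u_i$.
An allocation is \emph{$\alpha$-MMS} if $u_i(A_i)\ge\alpha\cdot\MMS_i$ for all $i$.
\end{definition}

We write the \emph{truncated proportional share}~\cite{BEF22} in the form
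\begin{equation}\label{eq:tps}
\tau_i=\min_{S\subseteq M,\ |S|<n}\ \frac{u_i(M\setminus S)}{n-|S|}.
\end{equation}
Thus deleting at most $j<n$ goods always leaves a value of at least $(n-j)\tau_i$.

\begin{definition}
A bundle $B$ is \emph{acceptable} to an agent if $u(B)\ge\tau/2$ and $u(B\cup\{w\})\ge\tau$ for some $w\in M$.
\end{definition}

\begin{lemma}\label{lem:acceptable}
If the agents hold disjoint acceptable bundles, then any distribution of the remaining goods gives a PROP1 and $\frac12$-MMS allocation.
\end{lemma}
\begin{proof}
Supersets of acceptable bundles are acceptable.
A set $S$ misses at least $n-|S|$ bundles of any $n$-partition, so $\MMS\le\tau$.
If $\tau=u(M)/n$, PROP1 is immediate.
Otherwise the minimizer in \eqref{eq:tps} has $u(S)>|S|\,u(M)/n$.
Then some good is worth more than $u(M)/n$, and every bundle satisfies PROP1.
\end{proof}

Note that if $u(X)\ge\tau$ and $|X|\ge2$, then $X$ remains acceptable after the removal of a good of at most average value.

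A \emph{line} is an ordered set of goods.
Given two positions on a line at which opposite weak inequalities hold, binary search finds two adjacent such positions with $O(\log m)$ queries.
Comparing prefixes with suffixes in this way finds a \emph{median} of a nonempty line $J$: a good such that the goods on either side of it are worth at most $u(J)/2$.
Claims about empty lines will be trivial, and we do not treat them separately.

\begin{lemma}\label{lem:avg}
Among $k$ disjoint sets, one of at least average value can be found with $O(\log 2k)$ queries. So can one of at most average value.
\end{lemma}
\begin{proof}
If $k>1$, form two families of $\lfloor k/2\rfloor$ sets, compare their unions, and recurse on the preferred family.
The result is worth at least the average over both families.
If a set was left over, return the better of it and this result.
The second claim is symmetric.
\end{proof}

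We close this section with the first lower bound.
It uses Feige's theorem~\cite{Fei25} that, for $m\ge 2n$, finding a PROP1 allocation takes $\Omega(n\log(m/n))$ bits of communication.

\begin{theorem}\label{thm:lower}
Let $m\ge2n$. For every $\alpha>0$, computing an $\alpha$-MMS allocation requires at least $n\log_2(n/2)$ queries.
Computing a PROP1 and $\frac12$-MMS allocation requires $\Omega(n\log m)$ queries.
\end{theorem}
\begin{proof}
Each agent values some $n$ goods at $1$ and the others at $0$, so $\MMS_i=1$.
Ties are broken in favor of the first bundle.
An adversary keeps, for each agent $i$, the family $\mathcal F_i$ of $n$-sets consistent with her answers.
Let $h(\mathcal F_i)$ be the least size of a set that meets every member of $\mathcal F_i$.
Initially this is $m-n+1\ge m/2$.
A query splits $\mathcal F_i$ in two and $h$ is subadditive, so the adversary can answer in such a way that $h(\mathcal F_i)$ at most halves.

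The output bundle $A_i$ must meet every member of the final family $\mathcal F_i$.
If agent $i$ answered $q_i$ queries, then $|A_i|\ge2^{-q_i}m/2$.
Hence $\sum_i2^{-q_i}\le2$, and convexity gives $\sum_iq_i\ge n\log_2(n/2)$.
The second claim follows from this bound when $m<n^2$, and from Feige's bound when $m\ge n^2$.
\end{proof}

\section{Query Complexity of PROP1}\label{sec:prop1}

In Sect.~\ref{sec:ruler} we measure fractions of a set approximately.
In Sect.~\ref{sec:implicit} we turn this into an exact guarantee for one agent, and in Sect.~\ref{sec:many} we combine the agents.

\subsection{Subroutine for Measuring Fractions}\label{sec:ruler}

\begin{lemma}\label{lem:ruler}
For a nonempty set $Y$, $O(\ell^2)$ queries find a good $g^*\in Y$, of value $y$, and sets $S(p)\subseteq Y$ for all $p\in[0,1]$, such that
\[
p\,u(Y)-\ell y\le u(S(p))\le p\,u(Y).
\]
Moreover, $y=0$ only if $u(Y)=0$.
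\end{lemma}
\begin{proof}
Put $Z_0=Y$.
While $Z_{d-1}$ is nonempty, split it at a median.
Let $Z_d$ be the side with fewer goods and $P_d$ the other side.
This ends with $Z_D=\emptyset$ for some $D\le\log_2m+1$.
Let $g^*$ be the most valuable of the $D$ medians.

Each side of the $d$-th split is worth between $u(Z_{d-1})/2-y$ and $u(Z_{d-1})/2$.
By induction, $u(Z_d)$ and $u(P_d)$ both lie between $2^{-d}u(Y)-2y$ and $2^{-d}u(Y)$.
In particular $2^{-D}u(Y)\le2y$.
Let $S(p)$ be the union of the disjoint sets $P_d$ over those $d\le D$ for which the $d$-th binary digit of $p$ is $1$, where $1=0.11\ldots$.
Its value falls short of $p\,u(Y)$ by between $0$ and $(2D+2)y\le\ell y$.
\end{proof}

\subsection{Implicit Partitions for One Agent}\label{sec:implicit}

An \emph{implicit $k$-partition} of a line is a partition into consecutive, possibly empty, intervals $I_1,\dots,I_k$, in which an interval is computed only when we \emph{inspect} it.
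A partition of a line with one good deleted is regarded as a partition of the whole line, by putting that good back into an adjacent interval.

\begin{lemma}\label{lem:implicit}
For a line $Y$ and $1\le k\le m$, $O(\ell^6)$ queries set up an implicit $k$-partition with the following property.
Inspecting $I_j$ costs $O(\ell^2)$ queries and yields a good $w_j\in Y$ with $u(I_j\cup\{w_j\})\ge u(Y)/k$.
\end{lemma}
\begin{proof}
Put $\rho=u(Y)/k$ and apply Lemma~\ref{lem:ruler} to $Y$.
Delete $g^*$ and number the other goods $1,\dots,m'$.
Let $P(x)$ be the value of the first $x$ of them, and set $P(m'+1)=P(m')=k\rho-y$.
Write $k=k_1+\dots+k_r$ as a sum of distinct powers of two, and put $K_t=k_1+\dots+k_t$.
Boundaries $0=z_0\le z_1\le\dots\le z_r=m'$ cut the line into \emph{blocks} $J_t=(z_{t-1},z_t]$.

\medskip\noindent{\it Step 1: dividing a block.}
The \emph{witness} of $J_t$ is the better of $g^*$ and good $z_t+1$, or $g^*$ if $z_t=m'$.
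Call its value $y_t$.
We halve $J_t$ recursively into $k_t$ leaves.
To halve a node $J$, find a median $g$ and attach it to the less valuable side.
The resulting \emph{long} half is worth at least $u(J)/2$ and inherits the witness of $J$.
The other, \emph{short}, half is worth at least $(u(J)-u(g))/2$, and its witness is the better of $g$ and the witness of $J$.
An empty node has two empty halves with the same witness.
A witness never lies inside its node.

The \emph{score} of a node with $q$ leaves is its value plus the value of its witness, divided by $q$.
The score of a leaf is the value of a bundle, so leaves can be compared by score.
Passing to a short half does not lower the score, and passing to a long half raises it by at least $y_t/q$.
Hence
\begin{equation}\label{eq:all}
\text{every leaf of $J_t$ has score at least }\ (u(J_t)+y_t)/k_t .
\end{equation}
Let $h=\lceil\log_2(2\ell+1)\rceil$.
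Call a leaf \emph{critical} if its path takes the short half at every node of depth at least $h$.
A block has at most $2^h=O(\ell)$ critical leaves.
The path to any other leaf takes a long half at a node with $q\le k_t/2^h$, so
\begin{equation}\label{eq:noncritical}
\text{every noncritical leaf of $J_t$ has score at least }\ (u(J_t)+(2\ell+1)y_t)/k_t .
\end{equation}
The \emph{grade} of a block is the least score of its critical leaves.

\medskip\noindent{\it Step 2: initial boundaries.}
We maintain, for all $t$,
\begin{equation}\label{eq:window}
P(z_t)\le K_t\rho+\ell y\qquad\text{and}\qquad P(z_t+1)\ge K_t\rho-\ell y .
\end{equation}
These inequalities give $u(J_t)\ge k_t\rho-(2\ell+1)y_t$.
By \eqref{eq:noncritical}, every noncritical leaf then has score at least $\rho$.

For $t=1,\dots,r-1$, binary search finds a position $a$ with $P(a)\le u(S(K_t/k))$ and either $a=m'$ or $P(a+1)\ge u(S(K_t/k))$.
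Set $z_t=\max(a,z_{t-1})$.
Then \eqref{eq:window} holds, and initially even $P(z_t)\le K_t\rho$.

\medskip\noindent{\it Step 3: moving the boundaries.}
In each round, compute all grades and choose a block $J_t$ of least grade.
If $z_t=m'$, stop.
Otherwise find $z'\ge z_t$ such that $(z_t,z']$ is worth at most $y$, and either $z'=m'$ or $(z_t,z'+1]$ is worth at least $y$.
If $z'=z_t$, increase $z'$ by one.
In both cases $P(z')-P(z_t)\le y_t$.

Compare the first $z'$ goods with $Y\setminus S(1-K_t/k)$, whose value lies between $K_t\rho$ and $K_t\rho+\ell y$.
If the prefix is preferred, stop.
Otherwise \emph{advance} $z_t$ to $z'$, and \emph{push} to $z'$ every later boundary that lies to its left.
This preserves \eqref{eq:window}.

After its first advance, $z_t$ satisfies $P(z_t)\ge K_t\rho-\ell y$.
Any two successive advances raise $P(z_t)$ by at least $y$, unless $z_t$ reaches $m'$.
So if $y>0$, each boundary advances fewer than $5\ell$ times.
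We cut the process off after $5\ell r$ rounds.
The cutoff is reached only if $y=0$, and then $\rho=0$ and any partition will do.

\medskip\noindent{\it Step 4: the output.}
Let $\Theta$ be the largest value that the least grade takes in any round.
We output the leaves for the boundaries of that round, with their witnesses.
It remains to show $\Theta\ge\rho$.

Just after $z_j$ advances, \eqref{eq:all} gives $P(z_j)-P(z_{j-1})\le k_j\Theta$.
Just after $z_j$ is pushed, this difference is $0$.
Boundaries only move right, so at the end $P(z_j)-P(z_{j-1})\le k_j\Theta$ for every $z_j$ that ever moved.
Under either stopping rule, the block $J_t$ of the last round satisfies
\[
K_t\rho-P(z_{t-1})\le u(J_t)+y_t\le k_t\Theta .
\]
Let $j<t$ be the largest index such that $z_j$ never moved; possibly $j=0$.
Then $P(z_j)\le K_j\rho$.
Summing over the blocks $j+1,\dots,t$ gives $(K_t-K_j)\rho\le(K_t-K_j)\Theta$, as required.

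A leaf costs $O(\ell^2)$ queries to compute.
There are $O(\ell^2)$ rounds, each with $O(\ell^2)$ critical leaves.
\end{proof}

\subsection{PROP1 for Many Agents}\label{sec:many}

The next lemma is the protocol of Even and Paz~\cite{EP84}, applied to precomputed cut points as in~\cite{Fei25}.

\begin{lemma}\label{lem:ep}
Suppose that at most $kq$ participants each have an implicit $k$-partition of the same line.
By inspecting $O(\log 2k)$ intervals of each participant, we can cut the line into intervals $Y_1,\dots,Y_k$ and assign at most $q$ participants to each $Y_j$, so that every participant assigned to $Y_j$ has $I_j\subseteq Y_j$.
\end{lemma}
\begin{proof}
Add dummies to get exactly $kq$ participants.
Let $x^i_j$ be the right end of participant $i$'s $j$-th interval, with $x^i_0=0$.
A subproblem $(a,b)$ has $(b-a)q$ participants and two cuts $c_a,c_b$, with $c_a\le x_a^i$ and $x_b^i\le c_b$ for each of them.
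Start from $(0,k)$ and the two ends of the line.
If $b-a>1$, put $j=\lfloor(a+b)/2\rfloor$ and sort the participants by $x^i_j$.
Let $c_j$ be the $((j-a)q)$-th smallest of these positions.
Send the first $(j-a)q$ participants to $(a,j)$ and the others to $(j,b)$.
The conditions are preserved, and we take $Y_j=(c_{j-1},c_j]$.
\end{proof}

\begin{theorem}\label{thm:prop1}
A PROP1 allocation can be found with $O(n\log^6m)$ queries.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:implicit} to each agent with $Y=M$ and $k=n$.
Then apply Lemma~\ref{lem:ep} with $q=1$.
\end{proof}

\section{Query Complexity of MMS}\label{sec:mms}

\subsection{Half of the Maximin Share}

Algorithm~\ref{alg:trim} has an integer parameter $d\ge2$.
It starts from a state in which some agents are \emph{served}, that is, hold disjoint bundles.
The other goods form the \emph{pool}.
A held bundle with at most one good is \emph{frozen}.
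Some held bundles may be \emph{marked}, and a bundle keeps its mark when it changes hands.
Marks are needed only in Sect.~\ref{sec:main}.

\begin{algorithm}[h]
\caption{$\Trim(d)$}\label{alg:trim}
\While{some agent $i$ is unserved}{
Find a set of at least average value among the marked unfrozen bundles, if there are any\;
Find a set of at least average value among the unmarked unfrozen bundles and the pool\;
Let $B$ be the better of these sets\;
\eIf{$B$ is the pool}{Agent $i$ takes all of $B$\;}{
Split $B$ into $\min(d,|B|)$ parts whose sizes differ by at most one\;
Move a part of at most average value to the pool\;
Agent $i$ takes the rest of $B$, and its previous owner becomes unserved\;}
}
\end{algorithm}

\begin{lemma}\label{lem:trim}
$\Trim(d)$ uses $O(dn\log m\log(dn))$ queries, and every bundle taken is worth at least $\tau_i/2$ to the agent $i$ who takes it.
Suppose further that at least $n/d$ bundles are marked, each with at most $d$ goods and together with at most $n$ goods.
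Then every bundle taken is acceptable.
\end{lemma}
\begin{proof}
If $j$ bundles are frozen, they hold at most $j$ goods, and the rest of $M$ is divided among at most $n-j$ candidate sets.
So $u(B)\ge\tau$ by \eqref{eq:tps}, and the agent keeps at least half of this value.

Consider the potential $\sum\ln\max(1,|A|)$ over held bundles $A$.
It starts at no more than $n\ln m$.
Taking the pool raises it by at most $\ln m$.
This happens at most $n$ times, because it increases the number of served agents.
Every other iteration removes at least a $1/(2d)$ fraction of the goods of $B$, and so lowers the potential by at least $1/(2d)$.
Hence there are $O(dn\log m)$ iterations.
Each costs $O(\log(dn))$ queries by Lemma~\ref{lem:avg}.

Now suppose that $\sigma\ge n/d$ bundles are marked as stated.
They only shrink, so the size conditions persist.
If $B$ is the pool or $|B|\le d$, the agent gives up at most one good, and her bundle is acceptable.
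Otherwise $B$ is unmarked and she keeps a set $B'$ with $u(B')\ge(1-1/d)u(B)$.
Let $w$ be a most valuable good in the frozen and marked bundles, reading $u(w)$ as $0$ if there is none.
It lies outside $B$.
If $u(w)\ge u(B)\ge\tau$, we are done.
Otherwise the unmarked bundles and the pool, at most $n-\sigma$ sets in all, have average value at most $u(B)$.
Therefore
\[
n\tau\le u(M)\le(n-\sigma)\,u(B)+n\,u(w)\le n\,(u(B')+u(w)).\qedhere
\]
\end{proof}

Running $\Trim(2)$ with nobody served at the start gives the following.

\begin{theorem}\label{thm:mms}
A $\frac12$-MMS allocation can be found with $O(n\log n\log m)$ queries.
\end{theorem}

\subsection{Ratios above One Half}

\begin{theorem}\label{thm:quadratic}
Let $\frac12<\alpha\le1$, $\delta=\frac{2\alpha-1}{4\alpha}$ and $m\ge2n$.
Computing an $\alpha$-MMS allocation requires at least $\delta n(\delta n/2-4)$ queries.
This holds even with value queries, and even if an exact MMS allocation is promised to exist.
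\end{theorem}
\begin{proof}
Put $\beta=2-2\delta$, so that $1<\beta<2$ and $\alpha\beta=\alpha+\frac12>1$.
Fix a set $M_0$ of $m_0=\lfloor(2-\delta)n\rfloor$ goods.
Answer all queries as if every agent had the valuation $|X\cap M_0|$.
Every maximin share is then $1$, so each agent must receive a good of $M_0$.
Hence at least $2n-m_0\ge\delta n$ agents receive exactly one.

Suppose such an agent answered $q\le\delta n/2-4$ queries.
Consider the valuations that vanish outside $M_0$ and give each good of $M_0$ a value in $[\beta/2,\beta]$, subject to the following $q+2$ equations:
the total value is $m_0$; her own good has value $1$; and for each of her queries, the queried difference $u(X)-u(Y)$, or the queried value, is unchanged.
These valuations form a polytope that contains the original one.
At a vertex, all but at most $q+2$ goods of $M_0$ have value $\beta$ or $\beta/2$.
Taking the former singly and the latter in pairs gives at least
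\[
\frac{m_0}{\beta}-(q+2)-\frac12\ \ge\ n+\frac{\delta n}{2}-q-\frac72\ \ge\ n
\]
disjoint bundles of value $\beta$.
Give her this vertex as her valuation.
The algorithm behaves as before and hands her value $1$, although her maximin share is at least $\beta>1/\alpha$.
This is a contradiction, so each of these agents answers more than $\delta n/2-4$ queries.

Finally, every instance used here has an MMS allocation.
Since $m_0<2n$, the chosen agent's maximin partition has a bundle with at most one good of $M_0$.
Give her that bundle, and give everyone else one good of $M_0$.
\end{proof}

\section{Query Complexity of MMS+PROP1}\label{sec:main}

\begin{theorem}\label{thm:main}
For additive valuations, there is a deterministic algorithm that uses $O(n\log^{85}m)$ comparison queries and finds a PROP1 allocation with $u_i(A_i)\ge\tau_i/2\ge\MMS_i/2$ for every agent $i$.
\end{theorem}

Yamagata and Sumita~\cite{YS26} obtain PROP1 and half of the truncated proportional share with $O(n^3\log m)$ queries.
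This is $O(n\ell^{85})$ when $n<\ell^{42}$, so we assume from now on that $n\ge\ell^{42}$.
We fix the parameters
\[
E=\ell^3,\quad c=\ell^4,\quad L=\ell^5,\quad \Lambda=L+\tfrac12,\quad \gamma=\ell^{-11},\quad k_0=\ell^{14},\quad L'=\ell^{27},\quad \sigma^*=\lfloor n/\ell^{41}\rfloor .
\]
The numerical estimates below use only $\ell\ge1000$ and $n\ge\ell^{42}$.

\subsection{Subroutines for Testing and Cutting}

\begin{lemma}\label{lem:gauge}
Let $Y$ be a nonempty set, let $k\ge n/2$, and put $\mu=u(Y)/k$.
With $O(\ell^2)$ queries we can either find a good of $Y$ worth at least $\mu$, or build a \emph{gauge with unit $\mu$}.
Given a gauge, a set $X\subseteq M$ and a number $0\le a\le k-E$, one query certifies either $u(X)\ge a\mu$ or $u(X)\le(a+E)\mu$.
We call this \emph{testing $X$ at level $a$}.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:ruler} and compare $g^*$ with $S((\ell+1)/k)$.
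If $g^*$ is preferred, then $y\ge(\ell+1)\mu-\ell y$, so $y\ge\mu$.
Otherwise $\ell y\le\ell(\ell+1)\mu\le E\mu$.
We can then test $X$ by comparing it with $S((a+E)/k)$.
\end{proof}

The next lemma is expensive, and we use it only for polylogarithmic $q$.

\begin{lemma}\label{lem:explicit}
For a line $Y$ and $q\ge1$, $O(q^2\ell^2)$ queries find a partition into $q$ intervals and a set $W$ of at most $q$ goods of $Y$ such that $u(Y)\le q\theta+u(W)$, where $\theta$ is the least value of an interval.
\end{lemma}
\begin{proof}
To \emph{probe} a bundle $X$, cut intervals off the line from the left.
As long as the remainder is nonempty and preferred to $X$, cut off an interval that is worth at least $u(X)$, but at most $u(X)$ without its last good.
The probe \emph{succeeds} once $q$ intervals have been cut, and it then yields a partition with $\theta\ge u(X)$.
If it fails, the last goods of the intervals form a set $W$ with $u(Y)\le q\,u(X)+u(W)$.
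A probe costs $O(q\ell)$ queries.
We regard the empty bundle as succeeding.

Now build intervals $J_1,J_2,\dots$ from the left.
If the whole remaining line succeeds as a probe, stop.
Otherwise use binary search to find a next interval $J_j$ that fails, but succeeds without its last good.

Suppose we stop after building fewer than $q$ intervals.
Output the partition of the most valuable successful probe, and let $W$ consist of the last goods of the $J_j$.
The rest of $Y$ consists of at most $q$ successful bundles, so the inequality holds.
Suppose instead that $J_1,\dots,J_q$ are all built.
Output them, adding the remainder to $J_q$, and take $W$ from the failed probe of the least valuable $J_j$.
In total there are $O(q\ell)$ probes.
\end{proof}

\begin{lemma}\label{lem:cut}
Suppose an agent has a gauge with unit $\mu$.
For a line $Y$ and $k_0\le k\le n$, she has an implicit $k$-partition in which each inspection costs $O(\ell^{30})$ queries, including setup.
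An inspection either returns at most $L+1$ goods of $Y$ with total value at least $\mu$, or certifies
\begin{equation}\label{eq:cut}
u(I_j)\ge\Bigl(1-\frac1{k_0}\Bigr)\frac{u(Y)}{k}-\frac{\mu}{L+1}-2\gamma\mu .
\end{equation}
If $u(Y)\ge k(1-\gamma)\mu$, then \eqref{eq:cut} implies $u(I_j)\ge(1-1/\Lambda)\mu$.
\end{lemma}
\begin{proof}
Put $b=\lfloor k/k_0\rfloor$ and $q=\lceil k/b\rceil$.
Then $k_0\le q\le2k_0$ and $k\le bq\le k(1+1/k_0)$.
Divide $Y$ into $b$ intervals by Lemma~\ref{lem:implicit}, and divide each of them on demand into $q$ intervals by Lemma~\ref{lem:explicit}.
Merge the surplus intervals into the $k$-th.

For one of the $b$ intervals, let $W'$ be the set $W$ of Lemma~\ref{lem:explicit} together with the good supplied by Lemma~\ref{lem:implicit}.
Then $|W'|\le q+1$ and $u(Y)/b\le q\theta+u(W')$.
Test $W'$ at level $(q+1)/(L+1)$.
If $u(W')\ge(q+1)\mu/(L+1)$, sort $W'$ and return its best $L+1$ goods, or all of it if it has fewer.
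They are worth at least $\mu$.
Otherwise $u(W')/q\le\mu/(L+1)+2E\mu/k_0$, which gives \eqref{eq:cut} because $E/k_0=\gamma$.

The last claim follows from $\frac1\Lambda-\frac1{L+1}\ge\frac1{3L^2}\ge4\gamma$.
\end{proof}

\subsection{The Main Algorithm}

The algorithm accumulates two kinds of progress.

Agent $i$ becomes \emph{free} when we find a good $w_i$ with $u_i(w_i)\ge\tau_i/2$.
Any bundle $B$ with $u_i(B\setminus\{w_i\})\ge\tau_i/2$ is then acceptable to her.
From then on she \emph{ignores} $w_i$: we delete it from every set that she measures or cuts.

An agent is \emph{closed} when we find a \emph{small set} for her.
This is a set of at most $L+1$ open goods (at most $L'+1$ in Phase~III) that is worth at least $\tau_i$.
She receives this set, less a good of at most average value if it has two or more goods.
Her bundle is acceptable and has at most $L$ (respectively $L'$) goods, and these goods are \emph{closed}.
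Agents and goods that are not closed are \emph{open}.

Let $F$ be the set of closed goods and $U=M\setminus F$.
Let $\sigma$ be the number of closed agents and $f$ the number of open free agents.
We always have $\sigma\le\sigma^*$, so $|F|\le n/\ell^{14}$.
We measure progress by
\[
\Psi=f+2\sigma\le 2n .
\]
An \emph{event} is an open agent becoming free or being closed.
Each event raises $\Psi$ by at least one and does not lower $f+\sigma$.

The \emph{open gauge} of an agent is built by applying Lemma~\ref{lem:gauge} to $U$, without $w_i$ if she is free, with $k=n-|F|-1$.
By \eqref{eq:tps}, its unit satisfies $\mu\ge\tau_i$.
If Lemma~\ref{lem:gauge} returns a good instead, that good is a small set.
So are the sets returned by Lemma~\ref{lem:cut}.
Unless stated otherwise, the agent is closed whenever this happens.

\begin{algorithm}[h]
\caption{Computing a PROP1 and $\frac12$-MMS allocation}\label{alg:main}
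\While{$\sigma<\sigma^*$}{
\lIf{$f+\sigma<\ell^{10}$}{run Phase I}
\lElseIf{$f<n/\ell^{12}$}{run Phase II}
\lElse{run Phase III}
\lIf{the run was completed}{\Return its bundles and the closed bundles}
}
Mark the $\sigma^*$ closed bundles, and treat their owners as served\;
\Return the bundles produced by $\Trim(\lceil n/\sigma^*\rceil)$\;
\end{algorithm}

\paragraph{Overview of Algorithm~\ref{alg:main}.}
A run of a phase is either \emph{completed}, with disjoint acceptable bundles of open goods for all open agents, or \emph{abandoned}.
Only the free agents and the closed bundles survive an abandoned run.
Every run is abandoned at once if $\sigma$ reaches $\sigma^*$.
Phase~I restarts after every event.
Phase~II repairs events locally.
Phase~III handles the case of many free agents, and is abandoned only when $\sigma=\sigma^*$.
In particular, closed bundles have at most $L$ goods throughout Phases~I and~II.

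\subsection{Phase I: Few Events}

Let $k=n-\sigma$.
Each open agent sets up an implicit $k$-partition of $U$, and Lemma~\ref{lem:ep} with $q=1$ assigns her one of her own intervals $I$.

A free agent uses her open gauge and Lemma~\ref{lem:cut}.
Her line is worth $(n-|F|-1)\mu\ge k(1-\gamma)\mu$.
So either she is closed, or $I$ is worth at least $\tau_i/2$ without $w_i$ and is acceptable.

Every other open agent uses Lemma~\ref{lem:implicit} and obtains a bundle $B=I\cup\{w\}$ with $u(B)\ge u(U)/k$.
If $\sigma>0$, she compares $B$ with a closed bundle $X$ of at least average value.
Since $u(M)\le k\,u(B)+\sigma\,u(X)$, the preferred bundle is worth at least $\tau$.
There are three cases.
\begin{itemize}[itemsep=0pt]
\item $B$ is preferred, or $\sigma=0$. She compares $I$ with $\{w\}$. If $I$ is preferred, it is acceptable. Otherwise $u(w)\ge\tau/2$ and she becomes free.
\item $X$ is preferred and $|X|\le1$. She becomes free, using the good in $X$, or any good if $X$ is empty.
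\item $X$ is preferred and $|X|\ge2$. She \emph{replaces} its owner: she is closed with $X$ less a good of at most average value. That good and the previous owner become open.
\end{itemize}
The run is abandoned at the first event or replacement.
If neither occurs, it is completed.

\begin{lemma}\label{lem:phase1}
Phase I is run $O(\ell^{15})$ times, and each run uses $O(n\ell^{31})$ queries.
\end{lemma}
\begin{proof}
A replacement lowers neither $\Psi$ nor $f+\sigma$, and it lowers $|F|$ by one.
Each event raises $\Psi$, and $\Psi<2\ell^{10}$ at the start of every run.
So there are $O(\ell^{10})$ events.
Each raises $|F|$ by at most $L$, so there are $O(\ell^{15})$ replacements.
In one run, each agent inspects $O(\ell)$ intervals.
\end{proof}

\subsection{Subroutine for Tokens}

Phases II and III serve some agents through \emph{tokens}.
Each token is meant to earn its agent a value of $\tau_i/2$.
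One token therefore suffices for a free agent, and two suffice for any agent.
No agent will have more than two.

The open goods are divided into $G$ \emph{regions}.
A token is either \emph{waiting} or has a \emph{holding}, which is a subset of one region.
Holdings are disjoint, and the other goods of a region form its \emph{pool}.
When a good is closed, any holding containing it returns to its pool and the token waits again.
When an agent is closed, her tokens disappear and their holdings return to their pools.

Let $T$ bound the number of tokens created in the run.
Let $\lambda=L$ in Phase~II and $\lambda=L'$ in Phase~III.
Let $d\ge4$ be an integer with
\begin{equation}\label{eq:token}
|F|+E+1\le n/d\qquad\text{and}\qquad dT/\lambda+1\le n/d .
\end{equation}
A waiting token \emph{moves} as follows.
Its agent builds a fresh open gauge, with unit $\mu$.
She tests, at level $n/d$, the union $Z$ of all holdings with fewer than $d$ goods.
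\begin{itemize}[itemsep=0pt]
\item Suppose $u(Z)\ge n\mu/d$. By \eqref{eq:token}, $Z$ can be split into at most $n/d$ sets of at most $\lambda$ goods. One of at least average value is a small set, and she is closed.
\item Otherwise she finds a set of at least average value among the pools and the holdings with at least $d$ goods. If it is a pool, her token takes all of it. If it is a holding, she splits it into $d$ parts whose sizes differ by at most one, and returns a part of at most average value to its pool. Her token takes the rest, and the displaced token waits.
\end{itemize}

\begin{lemma}\label{lem:token}
A move costs $O(\ell^2)$ queries.
It either closes the agent or gives her token a holding worth at least $(1-3/d)\,n\mu/(T+G)$, where $\mu\ge\tau_i$.
A run in which $z$ agents are closed has $O(d\ell(T+\lambda z))$ moves.
\end{lemma}
\begin{proof}
In the second case, there are at most $T+G$ candidate sets.
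Together they are worth at least $(n-|F|-1-n/d-E)\mu\ge(1-2/d)n\mu$.
She keeps at least a $1-1/d$ fraction of the chosen set's value.

Taking a pool increases the number of holdings, and a displacement leaves it unchanged.
Closing an agent destroys at most $\lambda+2$ holdings.
So pools are taken at most $T+(\lambda+2)z$ times.
Now use the potential from Lemma~\ref{lem:trim}, summed over holdings.
Taking a pool raises it by at most $\ln m$, and a displacement lowers it by at least $1/(2d)$.
\end{proof}

\subsection{Phase II: Local Repair}\label{sec:phase2}

In this subsection $f$ and $\sigma$ denote their values at the start of the run.
Put
\[
s=f+\frac{\sigma}{3L},\qquad N=n-\sigma+\frac{\sigma}{3L}-E,\qquad G=\Bigl\lfloor\frac{0.8\,s}{c}\Bigr\rfloor,\qquad K=\Bigl\lfloor\frac NG\Bigr\rfloor-2E .
\]
The run is abandoned as soon as the number of its events exceeds $s/\ell^{20}$.

The entry conditions give $100c\le s\le2n/\ell^{12}$ and $0.99n\le N\le n$.
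Hence $0.79s/c\le G\le0.8s/c$.
Also $N=(n-\sigma-f)+s-E$.
It follows that
\begin{equation}\label{eq:K}
k_0\le K\le\frac{cn}{0.79\,s},\qquad G(K-c)\ge N-G(c+2E+1)\ge N-0.9s\ge n-\sigma-f .
\end{equation}

\medskip\noindent{\it Step 1: residents.}
Each open agent who is not free builds a gauge on $M$ with $k=n$, whose unit is $\mu=u(M)/n\ge\tau$.
If $F\neq\emptyset$, she tests $F$ at level $|F|/\Lambda$.
\begin{itemize}[itemsep=0pt]
\item If $F=\emptyset$ or the test gives $u(F)\le(|F|/\Lambda+E)\mu$, she is \emph{ordinary}, and we put $\nu=\mu$. Since $|F|\le\sigma L$ and $L/\Lambda\le1-\frac1{3L}$, we have $u(U)\ge N\nu$.
\item Otherwise some closed good is worth at least $\tau/\Lambda$, and she is \emph{tolerant}. Every subset of $U$ worth at least $(1-1/\Lambda)\tau$ is acceptable to her. She switches to her open gauge, now writing $\mu$ for its unit, and we put $\nu=(1-\gamma)\mu$. Again $u(U)=(n-|F|-1)\mu\ge N\nu$.
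\end{itemize}
If Lemma~\ref{lem:gauge} returns a good in this step, the agent becomes free instead.
The ordinary and tolerant agents are the \emph{residents}.
They keep their gauges for the whole run.

To \emph{check} a good, a resident tests it at level $1$.
If it is certified to be worth at least $\mu$, she becomes free.
Otherwise it is worth at most $(E+1)\mu\le2E\nu$.
A resident who becomes free or is closed stops being a resident.

\medskip\noindent{\it Step 2: regions.}
Every resident applies Lemma~\ref{lem:implicit} to $U$ with $G$ intervals.
By \eqref{eq:K}, we can apply Lemma~\ref{lem:ep} with $q=K-c$.
This divides $U$ into $G$ regions and assigns each resident to one of them.
She then checks the good that Lemma~\ref{lem:implicit} supplies with her interval.
If she remains a resident, her region is worth at least $N\nu/G-2E\nu\ge K\nu$.

Each region gets a \emph{capacity} $\kappa$, initially $K$.
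We maintain the following invariant.
\begin{quote}
$(\ast)$\quad If a region has residents, then $\kappa\ge k_0$, there are at most $\kappa-c$ of them, and each values the open goods of the region at $\kappa\nu$ or more.
\end{quote}

\medskip\noindent{\it Step 3: restoring the invariant.}
Whenever a good of a region is closed, all residents of that region check it, and $\kappa$ drops by $2E$.
If now $\kappa<k_0$, we \emph{evict} all its residents.
Otherwise we evict just enough of them to leave at most $\kappa-c$.
This restores $(\ast)$ and evicts at most $2k_0$ residents per closed good.

\medskip\noindent{\it Step 4: tokens.}
Each open free agent gets one token, including residents who become free later.
Each evicted agent gets two.
An event closes at most $L$ goods, so the number of tokens created is at most
\[
f+(1+4k_0L)\,s/\ell^{20}\le1.01\,s=:T .
\]
Tokens move with $d=100$, which satisfies \eqref{eq:token}.
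Since $T+G\le1.02s$, Lemma~\ref{lem:token} shows that a new holding is worth at least $0.95\,n\mu/s$, where $\mu$ is the unit used in that move.

With the same gauge, the agent immediately cuts the holding into $K$ \emph{pieces} by Lemma~\ref{lem:cut} and inspects all of them.
Unless this closes her, \eqref{eq:cut} and \eqref{eq:K} show that each piece is worth at least
\[
\Bigl(1-\frac1{k_0}\Bigr)\frac{0.75\,\mu}{c}-\frac{\mu}{L+1}-2\gamma\mu\ \ge\ \frac{\mu}{2c}.
\]
So \emph{any $c$ of the pieces are together worth at least $\tau_i/2$}.

\medskip\noindent{\it Step 5: solving a region.}
The $j$-th \emph{layer} of a region is the union of the $j$-th pieces of all its holdings.
Order the open goods of the region as layer $1$, layer $2$, \dots, layer $K$, followed by all others.
We will reserve $c$ layers, and each token will receive its pieces in those layers.
If the region has no residents, we reserve the first $c$ layers.

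Otherwise we apply Lemma~\ref{lem:ep} to this line, with $\kappa$ intervals and $q=1$.
The participants are the residents and $c$ \emph{placeholders}, which is allowed by $(\ast)$.
\begin{itemize}[itemsep=0pt]
\item A placeholder's $j$-th interval is layer $j$, except that its last interval extends to the end of the line. The placeholders therefore secure $c$ distinct layers, and we reserve these.
\item An ordinary resident uses Lemma~\ref{lem:implicit}. By $(\ast)$, her interval $I$ and good $w$ satisfy $u(I\cup\{w\})\ge\mu\ge\tau$. She compares $I$ with $\{w\}$. Either $I$ is acceptable or she becomes free.
\item A tolerant resident uses Lemma~\ref{lem:cut}. By $(\ast)$, either she is closed, or her interval is worth at least $(1-1/\Lambda)\mu$ and is acceptable.
\end{itemize}
The attempt ends at its first event.
If there is none, the region is \emph{solved}.
It becomes unsolved again whenever its goods, residents or holdings change.

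\medskip
After Steps 1 and 2, the run repeats the following.
If some token is waiting, it moves.
Otherwise, if some region is unsolved, we attempt to solve it.
Otherwise the run is completed: every resident has an acceptable interval, every token earns at least $\tau_i/2$, and all these sets are disjoint.

\begin{lemma}\label{lem:phase2}
Phase II is run $O(\ell^{26})$ times, and each run uses $O(n\ell^{36})$ queries.
\end{lemma}
\begin{proof}
Steps 1 and 2 cost $O(n\ell^6)$ queries.
A run has at most $s/\ell^{20}+1$ events, so by Lemma~\ref{lem:token} it has $O(\ell s)$ moves.
A move that does not close its agent changes one region, and an event changes $O(L)$ regions.
Every unsuccessful attempt in Step 5 causes an event.
So there are $O(\ell s)$ attempts.

A move with its cutting, an attempt, and an application of Step 3 to one good each cost $O(K\ell^{31})$ queries.
Since $sK=O(cn)$ by \eqref{eq:K}, the run costs $O(n\ell^{36})$.

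Consider a run that is abandoned before $\sigma^*$ agents are closed.
It has more than $s/\ell^{20}\ge\Psi/(6\ell^{25})$ events, where $\Psi\ge1$ is taken at its start.
It therefore multiplies $\Psi$ by at least $1+1/(6\ell^{25})$.
As $\Psi\le2n$, this happens $O(\ell^{26})$ times.
\end{proof}

\subsection{Phase III and the Proof of the Main Theorem}

In Phase III we have $f\ge n/\ell^{12}$.
All open goods form a single region.
Each open free agent gets one token, and every other open agent gets two, so we may take $T=2n-f$.
We use $d=\ell^{13}$, which satisfies \eqref{eq:token} with $\lambda=L'$.
Tokens move until none is waiting, and each agent then receives her holdings in full.

\begin{lemma}\label{lem:phase3}
Phase III uses $O(n\ell^{16})$ queries, and it is completed unless $\sigma$ reaches $\sigma^*$.
\end{lemma}
\begin{proof}
We have $T+G=2n-f+1\le2n(1-3/d)$.
By Lemma~\ref{lem:token}, every holding is worth at least $\tau_i/2$, so the final bundles are acceptable.
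Since $L'\sigma^*\le n$, the same lemma bounds the number of moves by $O(n\ell^{14})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:phase1}, \ref{lem:phase2} and~\ref{lem:phase3}, the loop of Algorithm~\ref{alg:main} ends after $O(n\ell^{62})$ queries.
If a run is completed, all agents hold disjoint acceptable bundles.

Otherwise $\sigma^*$ agents are closed.
Put $d=\lceil n/\sigma^*\rceil$, so that $\ell^{41}\le d=O(\ell^{41})$.
There are $\sigma^*\ge n/d$ marked bundles, all acceptable to their owners.
Each has at most $L'\le d$ goods, and together they have at most $n$ goods.
By Lemma~\ref{lem:trim}, $\Trim(d)$ gives every agent an acceptable bundle with $O(n\ell^{43})$ further queries.

In both cases we distribute the leftover goods arbitrarily and apply Lemma~\ref{lem:acceptable}.
\end{proof}

\section{Conclusion and Future Work}

The deterministic comparison-based query complexity of PROP1 together with $\frac12$-MMS is linear in $n$ up to polylogarithmic factors in $m$.
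Any fixed improvement of the MMS ratio makes it at least quadratic.

The logarithmic factors remain open.
We do not know whether $O(n\log m)$ queries suffice, or even $O(n\,\mathrm{polylog}(n)\log m)$.
For ratios above $\frac12$, it is natural to ask whether $n^2\,\mathrm{polylog}(m)$ queries are enough.
Finally, the proof of Theorem~\ref{thm:quadratic} relies on determinism, and randomized algorithms might beat the ratio $\frac12$ with fewer queries.

\end{document}
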